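\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Stochastic Stefan type problems on moving hypersurfaces:\\ well-posedness for an arbitrary monotone nonlinearity}
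\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[
\partial^\bullet X_t+X_t\nabla_{\Gamma_t}\cdot v=\Delta_{\Gamma_t}\Psi(X_t)+\sigma(t,X_t)\dot W_t,\qquad X_0=x_0,
\]
on closed $n$-dimensional hypersurfaces $\Gamma_t$ moving with velocity $v$. Pan, Wang, Zhai and Zhang proved its well-posedness for $C^3$ hypersurfaces, data and noise of mean zero, and continuous monotone $\Psi$ growing like $|r|^{p-1}$, with $\frac{2n}{n+2}\le p\le\frac{2n}{n-2}$ when $n\ge3$.

We obtain well-posedness for every nondecreasing $\Psi:\R\to\R$, in every dimension, on Lipschitz hypersurfaces and for all $x_0\in H^{-1}$. No continuity, growth, coercivity or symmetry of $\Psi$ is assumed. Solutions are defined by an energy identity, and for nonlinearities of power growth they are the usual ones. The noise may also change the total mass. In that case a martingale solution always exists, and it is strong and unique for a class of $\Psi$ that includes the Stefan and porous medium nonlinearities. Two counterexamples show that uniqueness can fail if the energy identity is dropped, or if both $\Psi$ and the effect of the noise on the mass are unrestricted.
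\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{main}
\partial^\bullet X_t+X_t\nabla_{\Gamma_t}\cdot v=\Delta_{\Gamma_t}\Psi(X_t)+\sigma(t,X_t)\dot W_t\quad\text{on }\bigcup_{t\in[0,T]}\{t\}\times\Gamma_t,\qquad X_0=x_0.
\end{equation}
Here $\Gamma_t\subset\R^{n+1}$ is a compact connected hypersurface with velocity $v$, $\partial^\bullet$ is the material derivative, and $W$ is a cylindrical Wiener process. For $\Psi(r)=a\min(r,0)+b\max(r-\rho,0)$ with $a,b,\rho>0$, this is the two-phase Stefan problem in enthalpy form with a random heat source. The choice $\Psi(r)=|r|^{p-2}r$ gives the porous medium and fast diffusion equations. Other natural choices are bounded on one side, as in the one-phase Stefan problem, or discontinuous, as in models of self-organized criticality. See \cite{DE,AE} for the deterministic theory on moving surfaces and \cite{BD} for the stochastic Stefan problem on a fixed domain.

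The closest earlier result is Theorem 3.7 of Pan, Wang, Zhai and Zhang \cite{PWZZ}. It gives a unique solution of \eqref{main} when the hypersurfaces are $C^3$, the datum and the noise have mean zero, $\sigma$ is Lipschitz in $H^{-1}$, and $\Psi$ is continuous and nondecreasing with
\begin{equation}\label{power}
r\Psi(r)\ge C^{-1}|r|^p-C,\qquad|\Psi(r)|\le C(1+|r|^{p-1}).
\end{equation}
The exponent $p>1$ must lie in $[\frac{2n}{n+2},\frac{2n}{n-2}]$ if $n\ge3$. Their proof uses a Gelfand triple built on $L^p\subset H^{-1}$, with a time-dependent inner product whose Riesz operators have to preserve $L^p$. Later work on moving geometries treats the stochastic heat equation \cite{RZ} and scalar conservation laws \cite{CZ}.

More general nonlinearities have been studied when the geometry is fixed. The paper \cite{RRW} covers Orlicz growth under a $\Delta_2$ condition, and \cite{RWX} covers graphs of polynomial growth. Barbu, Da Prato and R\"ockner \cite{BDR} allow arbitrary growth. They require that $\Psi$ be onto, that its potential satisfy $\limsup_{|r|\to\infty}j(-r)/j(r)<\infty$, and that the noise be spatially smooth; their solutions have weakly continuous paths. Singular nonlinearities are treated by stochastic variational inequalities in \cite{GR,N,GRW}, and for linear noise by a relaxed minimization problem in \cite{BR}.

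We show that, for the noise of \cite{PWZZ}, monotonicity is the only property of $\Psi$ that is needed (Theorem \ref{surface}). The hypersurfaces and their velocity need only be Lipschitz, the datum is any element of $H^{-1}$, and the solution has strongly continuous paths. In particular, the theorem of \cite{PWZZ} holds, with its original notion of solution, for all $p>1$ and all $n$ (Corollary \ref{allp}).

A random heat source usually changes the total mass, so we also allow noise of nonzero mean. A martingale solution then exists for every $\Psi$ and every Lipschitz $\sigma$. It is strong and unique if the mass of the noise depends only on the mass of the solution, or if $\Psi$ is locally Lipschitz with $\Psi'\le C(1+|\Psi|)$. The second condition holds for the Stefan problem and for the porous medium equation with any $p\ge2$.

One might hope for uniqueness of all finite energy distributional solutions, for every $\Psi$ and every Lipschitz noise. This is false for two independent reasons. If $\Psi$ has different power growth at $+\infty$ and $-\infty$, there are infinitely many such solutions even without noise (Theorem \ref{cx1}). If $\Psi=\sgn$, a bounded Lipschitz noise on the fixed sphere $S^2$ can destroy both pathwise uniqueness and uniqueness in law (Theorem \ref{cx2}). We do not decide uniqueness for fast diffusion, $1<p<2$, when the noise acts on the mass in an unrestricted way.

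We keep the time-dependent inner products of \cite{PWZZ}, but use no Gelfand triple. The constitutive relation is expressed by an energy identity, following the idea of Brezis and Ekeland \cite{BE}; see \cite{M,BR} for its use in nonlinear diffusion. Smoothing by powers of the resolvent, combined with Jensen's inequality, comes from \cite{BDR}. To this we add three things. The first is an estimate for the time derivative of the moving resolvent. The second is a comparison argument that uses Young's inequality on one side only, and hence needs no symmetry. The third is to prescribe the mean of the solution and then recover it as a fixed point.

The paper is arranged as follows. Section 2 proves an It\^o formula and the well-posedness theorem for time-dependent Dirichlet forms. Section 3 applies them to moving hypersurfaces. Section 4 contains the counterexamples.

We use the following conventions.

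(i) $C$ is a positive constant that can change between occurrences. Subscripts record further dependence.

(ii) $W=(W^k)_{k\ge1}$ is a cylindrical Wiener process on $\ell^2$, defined on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. $L_2(\ell^2,H)$ is the space of Hilbert--Schmidt operators.

(iii) An extension of the basis is a larger filtered probability space on which $W$ is still a Wiener process.

\section{SPDEs with time-dependent Dirichlet forms}

\subsection{A motivating computation}

Consider $\partial_tX=\Delta\eta$ with $\eta\in\Psi(X)$ on a fixed closed surface, and let $X$ have mean zero. Let $j$ be a primitive of $\Psi$ and $j^*$ its convex conjugate. The relation $\eta\in\Psi(X)$ is equivalent to $X\eta=j(X)+j^*(\eta)$. So, formally,
\begin{equation}\label{formal}
\frac12\frac d{dt}\|X\|_{\dot H^{-1}}^2=-\int\big(j(X)+j^*(\eta)\big).
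\end{equation}
The same computation for the difference of two solutions produces the cross terms $X\eta'$ and $X'\eta$. For general $\Psi$ these need not be integrable. However, uniqueness requires only the upper bounds $X\eta'\le j(X)+j^*(\eta')$ and $X'\eta\le j(X')+j^*(\eta)$, and after integration these survive smoothing by a Markov operator. It therefore suffices that each solution satisfy \eqref{formal}, and we put this identity into the definition.

\subsection{Assumptions on the forms and an It\^o formula}

Let $\Gamma$ be a compact connected $n$-dimensional Lipschitz manifold. Fix a measurable Riemannian metric, bounded and uniformly elliptic in a finite atlas, with volume $\nu$. Put $V=H^1(\Gamma)$, $H=V^*$ and $L^q=L^q(\nu)$. The Sobolev and Poincar\'e inequalities hold on $\Gamma$. We consider
\[
\nu_t=J_t\nu,\qquad\cE_t(\phi,\psi)=\int K_t\nabla\phi\cdot\nabla\psi\,d\nu,
\]
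where the function $J$ and the symmetric tensor $K$ are jointly measurable and satisfy:
\begin{itemize}
\item[\bf(C1)] $c_1^{-1}\le J_t\le c_1$ and $c_1^{-1}I\le K_t\le c_1I$ for some $c_1\ge1$.
\item[\bf(C2)] $J_t=J_0+\int_0^t\dot J_sds$ and $K_t=K_0+\int_0^t\dot K_sds$, where $|\dot J_s|+|\dot K_s|\le\kappa(s)$ for some $\kappa\in L^1(0,T)$.
\end{itemize}
Let $\Delta_t$ be the generator of $\cE_t$ in $L^2(\nu_t)$. At time $t$ we identify a function $u$ with the functional $\phi\mapsto\int u\phi\,d\nu_t$. We say that $u\in H$ \emph{is a function} if it acts in this way on $V\cap L^\infty$, with a density in $L^1$. The mass of $u\in H$ is $\la u,1\ra$. Its mean and its mean-free part at time $t$ are
\[
[u]_t=\la u,1\ra/\nu_t(\Gamma),\qquad u^\circ=u-[u]_t .
\]
Define $M_t,A_t,B_t:V\to H$ by
\[
\la M_t\phi,\psi\ra=\int\phi\psi\,d\nu_t,\qquad\la A_t\phi,\psi\ra=\cE_t(\phi,\psi),\qquad\la B_t\phi,\psi\ra=\cE_t(\phi,\psi)+[\phi]_t[\psi]_t .
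\]
These families are strongly absolutely continuous, with derivatives of norm at most $C\kappa(t)$. Their products and inverses obey the usual rules of differentiation. By the Poincar\'e inequality, the inner products $(u,u')_t=\la u,B_t^{-1}u'\ra$ on $H$ are uniformly equivalent. Write $|\cdot|_t$ for their norms, $\|\cdot\|_t$ for the corresponding Hilbert--Schmidt norms, and omit the index when $t=0$. Since $A_t\phi=B_t(\phi-[\phi]_t)$, we have
\begin{equation}\label{pair}
(u,A_t\phi)_t=\la u^\circ,\phi\ra .
\end{equation}
For $u$ of mass zero, $|u|_t$ is the homogeneous $H^{-1}$ norm associated with $\cE_t$. The derivative of $t\mapsto|u|_t^2$ is the quadratic form
\[
\Phi_t(u)=-\la\dot B_tB_t^{-1}u,B_t^{-1}u\ra,\qquad|\Phi_t(u)|\le C_0\kappa(t)|u|_t^2 .
\]

For $0<\eps\le1$ let $P_t^\eps=(I-\eps\Delta_t)^{-(n+3)}$, extended to $H$ by duality. We write $u^\eps=P_t^\eps u$ when the time is clear.

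\begin{lemma}\label{smooth}
(i) $P^\eps_t$ is a symmetric Markov operator with respect to $\nu_t$ and a contraction for $|\cdot|_t$. As $\eps\to0$ it converges strongly to $I$ in $L^1$, $L^2$, $V$ and $H$.

(ii) For fixed $\eps$, the operators $P^\eps_t$ and $\Delta_tP^\eps_t$ map $L^1$ and $H$ into $V\cap L^\infty$, with bounds independent of $t$.

(iii) For $\phi\in V$, the map $t\mapsto P^\eps_t\phi$ belongs to $W^{1,1}(0,T;V)$, and $\|\dot P^\eps_t\phi\|_V\le C\kappa(t)\|\phi\|_V$ uniformly in $\eps$. Moreover $\dot P^\eps_t\phi\to0$ weakly in $V$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Part (i) follows from the Markov property of $\cE_t$ and the spectral theorem.

Put $S=(I-\eps\Delta_t)^{-1}$. The Sobolev inequality gives $\|e^{r\Delta_t}\|_{L^1\to L^\infty}\le C(1+r^{-(n+2)/2})$, uniformly in $t$ \cite[Section 2.4]{D}. Hence $S^{n+1}=\frac1{n!}\int_0^\infty r^ne^{-r}e^{\eps r\Delta_t}dr$ maps $L^1$ into $L^\infty$. Since $S$ maps $H$ into $V$ and $\eps\Delta_tS=S-I$, part (ii) follows.

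For (iii), differentiate $(M_t+\eps A_t)S=M_t$. For $u\in H$ and $w=(M_t+\eps A_t)^{-1}u$ this gives
\[
\la u,\dot S\phi\ra=\la\dot M_t(\phi-S\phi),w\ra-\eps\la\dot A_tS\phi,w\ra .
\]
By the spectral theorem, $\|\phi-S\phi\|_{L^2}\le C\sqrt\eps\|\phi\|_V$ and $\|S\phi\|_V\le C\|\phi\|_V$. Thus
\[
|\la u,\dot S\phi\ra|\le C\kappa(t)\|\phi\|_V\big(\sqrt\eps\|w\|_{L^2}+\eps\|w\|_V\big).
\]
Now $\|w\|_{L^2}^2+\eps\|w\|_V^2\le C\la u,w\ra$. So the last bracket is at most $C|u|$, and it is at most $C\sqrt\eps\|u\|_{L^2}$ if $u\in L^2$. As $L^2$ is dense in $H$, this proves (iii) for $S$. The product rule extends it to $S^{n+3}$, because $S\to I$ strongly in both $V$ and $H$.
\end{proof}

If $h:\R\to[0,\infty]$ is convex and lower semicontinuous and $u\in L^1$, then $h(u^\eps)\le P^\eps_th(u)$ by Jensen's inequality. Together with Fatou's lemma this gives
\begin{equation}\label{jensen}
\int h(u^\eps)\,d\nu_t\le\int h(u)\,d\nu_t=\lim_{\eps\to0}\int h(u^\eps)\,d\nu_t .
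\end{equation}

Let $\cT$ be the set of $\phi\in W^{1,1}(0,T;V)$ such that $\phi_t$ is in the domain of $\Delta_t$ for a.e.\ $t$ and $\Delta_t\phi_t\in L^\infty((0,T)\times\Gamma)$. It contains the constants and the functions $t\mapsto P^\eps_t\phi$, $\phi\in V$.

We call $(X,\eta,Z)$ an \emph{admissible triple} if the following hold. The process $X$ is adapted and has weakly continuous paths in $H$. The processes $\eta$ and $Z$ are progressively measurable, with paths in $L^1(0,T;L^1)$ and $L^2(0,T;L_2(\ell^2,H))$ respectively. For each $\phi\in\cT$, almost surely for all $t$,
\begin{equation}\label{weak}
\la X_t,\phi_t\ra=\la X_0,\phi_0\ra+\int_0^t\Big(\la X_s,\dot\phi_s\ra+\int\eta_s\Delta_s\phi_s\,d\nu_s\Big)ds+\int_0^t\la Z_sdW_s,\phi_s\ra .
\end{equation}
For such a triple we define $\Pi$ by
\begin{equation}\label{Pi}
|X_t|_t^2+2\Pi_t=|X_0|^2+\int_0^t\big(\Phi_s(X_s)+\|Z_s\|_s^2\big)ds+2\int_0^t(X_s,Z_sdW_s)_s .
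\end{equation}
The next result is our It\^o formula. It does not assume that $X\eta$ is integrable.

\begin{theorem}\label{ito}
Let $(X,\eta,Z)$ be admissible. Every sequence $\eps\to0$ has a subsequence along which, almost surely for all $t$,
\[
\Pi_t=\lim\int_0^t\!\!\int(X_s^\circ)^\eps\,\eta_s^\eps\,d\nu_s\,ds .
\]
\end{theorem}

\begin{proof}
Test \eqref{weak} with $P^\eps_t\phi$, $\phi\in V$. By Lemma \ref{smooth}, $Y_t=P^\eps_tX_t$ is an It\^o process in $H$:
\[
dY_t=\big((\dot P_t^\eps)^*X_t-A_t\eta_t^\eps\big)dt+P^\eps_tZ_t\,dW_t .
\]
The product rule for $\la Y_t,B_t^{-1}Y_t\ra$ and \eqref{pair} give
\begin{align*}
|Y_t|_t^2+2\int_0^t\!\!\int(X_s^\circ)^\eps\eta_s^\eps\,d\nu_sds
={}&|Y_0|^2+\int_0^t\big(\Phi_s(Y_s)+\|P^\eps_sZ_s\|_s^2\big)ds+2\int_0^t(Y_s,P^\eps_sZ_sdW_s)_s\\
&+2\int_0^t\la X_s,\dot P^\eps_sB_s^{-1}Y_s\ra\,ds .
\end{align*}
The paths of $X$ are bounded in $H$, and $Y_s\to X_s$ in $H$ for every $s$. The last integral therefore tends to zero, by Lemma \ref{smooth}(iii) and dominated convergence. The other time integrals converge by dominated convergence. The stochastic integrals converge uniformly in probability, hence uniformly almost surely along a subsequence.
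\end{proof}

\subsection{SPDEs with an arbitrary monotone nonlinearity}

We study
\begin{equation}\label{spde}
dX_t=\Delta_t\eta_t\,dt+\sigma(t,X_t)\,dW_t,\qquad\eta_t\in\Psi(X_t),\qquad X_0=x_0\in H,
\end{equation}
under two assumptions.
\begin{itemize}
\item[\bf(H1)] $\Psi:\R\to\R$ is nondecreasing. We fill in its jumps and regard it as a maximal monotone graph.
\item[\bf(H2)] $\sigma:[0,T]\times\Omega\times H\to L_2(\ell^2,H)$ is progressively measurable, and for some $f\in L^1(0,T)$,
\[
\|\sigma(t,u)-\sigma(t,u')\|^2\le f(t)|u-u'|^2,\qquad\|\sigma(t,u)\|^2\le f(t)(1+|u|^2).
\]
\end{itemize}
For uniqueness we add either one of the following.
\begin{itemize}
\item[\bf(U1)] $\sum_k\la\sigma_k(t,u)-\sigma_k(t,u'),1\ra^2\le f(t)\la u-u',1\ra^2$ for all $u,u'\in H$.
\item[\bf(U2)] $\Psi$ is locally Lipschitz and $\Psi'\le c_2(1+|\Psi|)$ a.e., for some $c_2>0$.
\end{itemize}
Condition (U1) holds for all noise of mass zero and for all additive noise.

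Adding a constant to $\eta$ does not affect \eqref{weak}, so we assume $0\in\Psi(0)$. Put $j(r)=\int_0^r\Psi$. Then $j,j^*\ge0$, and $j^*$ is superlinear because $j$ is finite. The function
\[
\Theta(x,y)=j(x)+j^*(y)-xy
\]
is nonnegative and vanishes exactly when $y\in\Psi(x)$. For $u\in H$ define
\[
\cJ_t(u)=\lim_{\eps\to0}\int j(u^\eps)\,d\nu_t=\sup_\eps\int j(u^\eps)\,d\nu_t .
\]
The limit exists and equals the supremum: let $\delta\to0$ in $\int j(P^\eps_tu^\delta)d\nu_t\le\int j(u^\delta)d\nu_t$. By \eqref{jensen}, $\cJ_t(u)=\int j(u)d\nu_t$ when $u$ is a function. In general $\cJ_t$ is the lower semicontinuous envelope in $H$ of this integral functional.

\begin{definition}\label{def}
Let $(X,\eta,\sigma(\cdot,X))$ be admissible, with $X_0=x_0$ and
\begin{equation}\label{finite}
\int_0^T\Big(\cJ_s(X_s)+\int j^*(\eta_s)\,d\nu_s\Big)ds<\infty\quad\text{a.s.}
\end{equation}
We call $(X,\eta)$ a \emph{solution} of \eqref{spde} if almost surely, for all $t$,
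\begin{equation}\label{energy}
\Pi_t=\int_0^t\cD_s\,ds,\qquad\cD_s=\cJ_s(X_s)+\int\big(j^*(\eta_s)-[X_s]_s\,\eta_s\big)d\nu_s .
\end{equation}
We call it a \emph{distributional solution} if instead, almost surely, $X_s$ is a function for a.e.\ $s$ and $\eta\in\Psi(X)$ a.e.
\end{definition}

\begin{theorem}\label{wp}
Assume (C1), (C2), (H1) and (H2), and let $x_0\in H$.

(i) Equation \eqref{spde} has a solution on an extension of the stochastic basis. Every solution has paths in $C([0,T];H)$, satisfies $\cD\ge0$, and obeys
\begin{equation}\label{apriori}
\E\Big[\sup_{t\le T}|X_t|^2+\int_0^T\cD_t\,dt\Big]\le C(1+|x_0|^2).
\end{equation}

(ii) If (U1) or (U2) holds, a solution exists on the given basis. Any two solutions on a common basis then have indistinguishable first components.

(iii) If the graph $\Psi$ is onto, every solution is a distributional solution. Conversely, every distributional solution is a solution provided that, for some $\theta>0$,
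\begin{equation}\label{sym}
j(-\theta r)\le C(1+j(r))\quad\text{for all }r\in\R .
\end{equation}
\end{theorem}

\begin{remark}
If $\Psi$ is not onto, $X_t$ can be a singular measure, as in Subsection 4.2. The identity \eqref{energy} then gives the meaning of $\eta\in\Psi(X)$. The proof of (iii) shows that the pointwise relation holds at almost all times at which $X_t$ is a function. The equation determines $\eta$ from $X$ up to a spatial constant.
\end{remark}

\subsection{Proof of Theorem \ref{wp}}

The drift in \eqref{spde} is monotone only among states of equal mass. We therefore first prescribe the mean that enters $\Psi$. Given a real adapted c\`adl\`ag process $c$, put
\[
\xi_t=X_t^\circ+c_t,\qquad\cD_t=\cJ_t(\xi_t)+\int\big(j^*(\eta_t)-c_t\eta_t\big)d\nu_t,\qquad\cR_t=\int_0^t\cD_s\,ds-\Pi_t .
\]
An admissible triple has \emph{finite energy at level $c$} if \eqref{finite} holds with $\xi$ in place of $X$. It is \emph{exact at level $c$} if also $\cR\equiv0$. Thus a solution is a triple with $X_0=x_0$ and $Z=\sigma(\cdot,X)$ that is exact at the level $c_t=[X_t]_t$.

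Jensen's inequality gives $\cJ_t(\xi_t)\ge\nu_t(\Gamma)j(c_t)$, so $\cD_t\ge\int\Theta(c_t,\eta_t)d\nu_t\ge0$. Young's inequality gives $2cy\le j(2c)+j^*(y)$ and $|y|\le j^*(y)+C$. Hence
\begin{equation}\label{coercive}
\cJ_t(\xi_t)+\int\big(j^*(\eta_t)+|\eta_t|\big)d\nu_t\le4\cD_t+C_r\qquad\text{when }|c_t|\le r .
\end{equation}

\begin{lemma}\label{defect}
For a triple of finite energy at level $c$, along the subsequences of Theorem \ref{ito},
\begin{equation}\label{gap}
\cR_t=\lim\int_0^t\!\!\int\Theta(\xi_s^\eps,\eta_s^\eps)\,d\nu_sds .
\end{equation}
In particular $\cR$ is nondecreasing. If $\cR_T=0$, the triple is exact and $X\in C([0,T];H)$.
\end{lemma}

\begin{proof}
We have $\xi^\eps=(X^\circ)^\eps+c$ and $\int\eta^\eps d\nu_s=\int\eta\,d\nu_s$. So \eqref{gap} follows from Theorem \ref{ito}, \eqref{jensen} and dominated convergence in $s$. If $\cR\equiv0$, then \eqref{Pi} shows that $t\mapsto|X_t|_t$ is continuous. Together with weak continuity, this gives strong continuity.
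\end{proof}

Put $\Lambda(y,y')=j^*(y)+j^*(y')-2j^*\big(\frac{y+y'}2\big)\ge0$.

\begin{lemma}\label{stability}
Let $(X,\eta,Z)$ and $(X',\eta',Z')$ be exact at levels $c$ and $c'$, and let $Y=X-X'$. Then
\begin{align}
d|Y_t|_t^2\le{}&\big(\Phi_t(Y_t)+\|Z_t-Z_t'\|_t^2\big)dt+2\big(Y_t,(Z_t-Z_t')dW_t\big)_t\notag\\
&+\Big(\int\big[2(c_t-c_t')(\eta_t-\eta_t')-4\Lambda(\eta_t,\eta_t')\big]d\nu_t\Big)dt,\label{stab}
\end{align}
in the sense that the integrated inequality holds on every interval.
\end{lemma}

\begin{proof}
With $\bar y=(y+y')/2$, direct expansion gives
\[
\tfrac12(x-x')(y-y')=\Lambda(y,y')+\Theta(x,\bar y)+\Theta(x',\bar y)-\Theta(x,y)-\Theta(x',y').
\]
Apply this to $(\xi^\eps,\eta^\eps)$ and $(\xi'^\eps,\eta'^\eps)$, discard the two nonnegative terms containing $\Theta(\cdot,\bar y)$, and integrate over $[s,t]\times\Gamma$. The integrals of the last two terms tend to zero by \eqref{gap}. The integral of $\Lambda(\eta^\eps,\eta'^\eps)$ tends to that of $\Lambda(\eta,\eta')$ by \eqref{jensen}. Finally, $(Y^\circ)^\eps=\xi^\eps-\xi'^\eps-(c-c')$. Theorem \ref{ito}, applied to the admissible triple $(Y,\eta-\eta',Z-Z')$, now gives \eqref{stab}.
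\end{proof}

\begin{lemma}\label{additive}
Let $c$ be bounded, and let $Z$ be progressively measurable with $\E\int_0^T\|Z\|^2dt<\infty$. There is a triple $(X,\eta,Z)$ that is exact at level $c$, with $X_0=x_0$ and $\E\sup_t|X_t|^2<\infty$.
\end{lemma}

\begin{proof}
\emph{Approximation.} Let $\Psi_\lambda=j_\lambda'$ be the Yosida approximation. Recall that $0\le j_\lambda\uparrow j$ and $j_\lambda^*\ge j^*$. By Lemma \ref{smooth}, the equation
\[
dX^\lambda=-A_tP_t^\lambda\eta^\lambda\,dt+Z\,dW,\qquad\eta^\lambda=\Psi_\lambda(\zeta^\lambda),\qquad\zeta^\lambda=P_t^\lambda(X^\lambda)^\circ+c,\qquad X^\lambda_0=x_0,
\]
has globally Lipschitz coefficients in $H$, so it has a solution. (In this proof the superscript $\lambda$ on $X$, $\eta$, $\zeta$ and $\cD$ is only an index.) By \eqref{pair}, $X^\lambda$ satisfies \eqref{Pi} with $\Pi_t=\int_0^t\cD^\lambda_sds$, where
\begin{equation}\label{Dl}
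\cD^\lambda_t=\int(\zeta^\lambda-c)\eta^\lambda\,d\nu_t\ge\int\big(j_\lambda(\zeta^\lambda)+j^*(\eta^\lambda)-c\eta^\lambda\big)d\nu_t .
\end{equation}
Also $\cD^\lambda\ge0$, since $\zeta^\lambda-c$ has mean zero and $\Psi_\lambda$ is monotone. The Burkholder--Davis--Gundy and Gronwall inequalities, and Young's inequality as in \eqref{coercive}, give
\[
\sup_\lambda\E\Big[\sup_t|X^\lambda_t|^2+\int_0^T\!\!\int j^*(\eta^\lambda)\,d\nu_tdt\Big]<\infty .
\]

\emph{The limit is admissible.} Since $j^*$ is superlinear, the $\eta^\lambda$ are uniformly integrable. Along a sequence $\lambda\to0$ we therefore have weak limits
\[
X^\lambda\rightharpoonup X\text{ in }L^2(\Omega\times(0,T);H),\quad X^\lambda_T\rightharpoonup X^T\text{ in }L^2(\Omega;H),\quad\eta^\lambda\rightharpoonup\eta\text{ in }L^1(\Omega\times(0,T)\times\Gamma).
\]
The processes $X$ and $\eta$ are progressively measurable, and $\E\operatorname{ess\,sup}_t|X_t|^2<\infty$ by lower semicontinuity. For $\phi\in\cT$, the functions $P^\lambda_t\Delta_t\phi_t$ are uniformly bounded and converge in measure to $\Delta_t\phi_t$. Hence \eqref{weak} passes to the limit for a.e.\ $(t,\omega)$, and also for $t=T$ with $X^T$ on the left.

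Take $\phi$ in a countable dense subset of $V$ and test with $P_t^{1/k}\phi$. By Lemma \ref{smooth}(i) and the equicontinuity given by (iii), $P^{1/k}_t\phi\to\phi$ in $V$ uniformly in $t$. Since $X$ is essentially bounded in time, the continuous right-hand sides of \eqref{weak} converge uniformly. Their limits define an adapted, weakly continuous version of $X$, with $X_0=x_0$ and $X_T=X^T$. For this version \eqref{weak} holds for all $t$.

\emph{The limit is exact.} Let $\vartheta_t=\exp(-C_0\int_0^t\kappa)$ and $Q_t(u)=C_0\kappa(t)|u|_t^2-\Phi_t(u)$. The quadratic form $Q_t$ is nonnegative, and
\begin{equation}\label{weighted}
\E\Big[\vartheta_T|X^\lambda_T|_T^2+\int_0^T\vartheta_t\big(Q_t(X^\lambda_t)+2\cD^\lambda_t\big)dt\Big]=|x_0|^2+\E\int_0^T\vartheta_t\|Z_t\|_t^2dt .
\end{equation}
For $\lambda\le\mu$ and fixed $\eps$, we have $\int j_\lambda(\zeta^\lambda)d\nu_t\ge\int j_\mu(P^\eps_t\zeta^\lambda)d\nu_t$. Moreover $P^\eps_t\zeta^\lambda\rightharpoonup\xi^\eps$ in $L^2(\Omega\times(0,T)\times\Gamma)$. Let $\lambda\to0$, then $\mu\to0$, then $\eps\to0$. This gives
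\[
\liminf_{\lambda\to0}\E\int_0^T\vartheta_t\int j_\lambda(\zeta^\lambda)\,d\nu_tdt\ge\E\int_0^T\vartheta_t\cJ_t(\xi_t)\,dt .
\]
The other terms on the left of \eqref{weighted} and on the right of \eqref{Dl} are convex and lower semicontinuous. So \eqref{weighted} holds for $(X,\cD)$ with ``$\le$''. By \eqref{coercive}, the limit has finite energy at level $c$.

On the other hand, by \eqref{Pi} and the definition of $\cR$, equation \eqref{weighted} holds for $(X,\cD)$ once $2\E\int_0^T\vartheta_t\,d\cR_t$ is added to its right-hand side. That term is therefore nonpositive. Since $\cR$ is nondecreasing, $\cR_T=0$.
\end{proof}

\begin{lemma}\label{level}
For every adapted c\`adl\`ag $c$ there is a triple $(X,\eta,\sigma(\cdot,X))$ with $X_0=x_0$ that is exact at level $c$. Its first component $X=X[c]$ is unique and satisfies \eqref{apriori}, with $C$ independent of $c$. For a stopping time $\tau\le T$ the following hold.

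(i) If $c=c'$ on $[0,\tau)$, then $X[c]=X[c']$ on $[0,\tau]$. This remains true for two noise coefficients that agree on $[0,\tau)$.

(ii) If $|c|,|c'|\le r$ and $|c-c'|\le\delta$ on $[0,\tau)$, then $\E\sup_{t\le\tau}|X[c]_t-X[c']_t|^2\le C_{r,x_0}\delta$.
\end{lemma}

\begin{proof}
Since $\Pi_t=\int_0^t\cD_sds$ and $\cD\ge0$, the bound \eqref{apriori} follows from \eqref{Pi} by stopping and the Burkholder--Davis--Gundy and Gronwall inequalities. The same inequalities, applied to \eqref{stab}, give (i) and uniqueness. They also give (ii), because $\E\int_0^\tau(\|\eta\|_{L^1}+\|\eta'\|_{L^1})dt\le C_{r,x_0}$ by \eqref{coercive} and \eqref{apriori}.

Let $c$ be bounded. Given an adapted $U\in L^2(\Omega;C([0,T];H))$, let $X$ be the process of Lemma \ref{additive} with $Z=\sigma(\cdot,U)$. By \eqref{stab},
\[
\E\sup_{s\le t}|X_s-X'_s|^2\le C\int_0^tf(s)\,\E|U_s-U'_s|^2ds .
\]
So an iterate of $U\mapsto X$ is a contraction, and the fixed point is $X[c]$.

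For general $c$, truncate it at $\pm r$, $r\in\mathbb N$, and put $\tau_r=\inf\{t:|c_t|>r\}\wedge T$ and $\tau_0=0$. By (i) the resulting processes agree on $[0,\tau_r]$, and almost surely $\tau_r=T$ for large $r$. Use the $r$th pair $(X,\eta)$ on $(\tau_{r-1},\tau_r]$.
\end{proof}

We can now prove the three parts of the theorem.

\medskip\noindent{\bf Existence in (i).}
Put $\cM[c]_t=[X[c]_t]_t$. We need a continuous adapted process $m$ with $\cM[m]=m$.

Testing with $1$ shows that $\nu_t(\Gamma)\cM[c]_t$ is a continuous martingale. Its quadratic variation has density at most $Cf(t)(1+\sup_s|X[c]_s|^2)$. By \eqref{apriori} and a time change, the laws of all the $\cM[c]$ form a tight family on $C[0,T]$. Lemma \ref{level}(ii) gives, for $\gamma>0$ and with supremum norms,
\begin{equation}\label{uc}
\mathbb P\big(\|\cM[c]-\cM[c']\|>\gamma\big)\le C_{r,x_0}\delta\gamma^{-2}+\mathbb P\big(\|c\|\vee\|c'\|>r\ \text{ or }\ \|c-c'\|>\delta\big).
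\end{equation}
The constant does not depend on the stochastic basis.

By Lemma \ref{level}(i) we can define recursively a step process $c^k$ that equals $\cM[c^k]_{iT/k}$ on $[iT/k,(i+1)T/k)$. Put $m^k=\cM[c^k]$. Tightness gives $\|m^k-c^k\|\to0$ in probability, and then \eqref{uc} gives
\begin{equation}\label{approx}
\|\cM[m^k]-m^k\|\to0\quad\text{in probability.}
\end{equation}

A tight sequence has a stably convergent subsequence; see \cite{JM} or \cite[Chapter 3]{HL}. This means the following. There is a probability on $\Omega\times C[0,T]$ with first marginal $\mathbb P$ such that, if $m$ denotes the second coordinate, then $(Y,m^k)\to(Y,m)$ in law for every random variable $Y$ on $\Omega$ with values in a Polish space.

Give this space the augmented filtration generated by $\mathcal F_t$ and $m_s$, $s\le t$. Let $F$ be bounded and $\mathcal F_s$-measurable, let $h$ be a bounded continuous function of a path up to time $s$, and let $F'$ be a bounded measurable function of the increments of $W$ after $s$. The identity $\E[FF'h(m^k)]=\E[F']\,\E[Fh(m^k)]$ passes to the limit. So we have an extension of the basis.

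We claim that $(m^k,\cM[m^k])\to(m,\cM[m])$ in law. Let $\pi$ send a continuous path to the step path obtained by sampling it on a time grid and rounding the values to a lattice. Shift the lattice so that $\pi$ is almost surely locally constant at $m$. The map $\pi$ takes countably many values $h$. By Lemma \ref{level}(i), $\cM[\pi m]=\cM[h]$ on the event $\{\pi m=h\}$, and likewise for $m^k$. The family $Y=(\cM[h])_h$ is a random variable on $\Omega$. The continuous mapping theorem therefore gives
\[
(m^k,\cM[\pi m^k])\to(m,\cM[\pi m])\quad\text{in law.}
\]
Now refine the grid and the lattice. By tightness and \eqref{uc}, $\cM[\pi m^k]-\cM[m^k]\to0$ in probability uniformly in $k$, and the same holds for $m$. This proves the claim.

By \eqref{approx}, $\cM[m]=m$, so $X[m]$ is a solution. The other assertions of (i) are contained in Lemmas \ref{defect} and \ref{level}.

\medskip\noindent{\bf Proof of (ii).}
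Let $(X,\eta)$ and $(X',\eta')$ be solutions, with means $c$ and $c'$. Under (U1), $\mu=\la X-X',1\ra$ is a square integrable martingale with $\E\mu_t^2\le\int_0^tf(s)\E\mu_s^2ds$. Hence $c=c'$, and $X=X'$ by Lemma \ref{level}.

Assume (U2). If $r<r'$ and $\Psi(r),\Psi(r')\in[y,y']$, then $\Psi(r')-\Psi(r)\le c_2(1+|y|+|y'|)(r'-r)$. Since $\partial j^*=\Psi^{-1}$, this says that $j^*$ is strongly convex on $[y,y']$, and so
\[
4\Lambda(y,y')\ge\frac{|y-y'|^2}{c_2(1+|y|+|y'|)} .
\]
This holds for $y,y'$ in the range of $\Psi$, and by continuity wherever $j^*$ is finite. The last integrand in \eqref{stab} is thus at most $c_2(1+|\eta|+|\eta'|)(c-c')^2$, and $|c_t-c'_t|\le C|Y_t|_t$. Put
\[
b_t=C\big(1+\kappa(t)+f(t)+\|\eta_t\|_{L^1}+\|\eta'_t\|_{L^1}\big),
\]
which is almost surely integrable. Then $e^{-\int_0^tb}|Y_t|_t^2$ is a nonnegative local supermartingale that starts at zero. Hence $Y=0$.

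For existence on the given basis we follow the idea of Gy\"ongy and Krylov \cite{GK}. Apply the argument for (i) to any sequence of pairs $(m^k,m^l)$ with $k,l\to\infty$. A subsequence converges stably to a pair $(m,m')$ of fixed points of $\cM$ on one extension. By uniqueness $m=m'$. So $(m^k)$ is Cauchy in probability on $\Omega$. Its limit is a fixed point of $\cM$, by \eqref{uc} and \eqref{approx}.

\medskip\noindent{\bf Proof of (iii).}
If $\Psi$ is onto, $j$ is superlinear. Then $\cJ_s(X_s)<\infty$ makes the family $(X_s^\eps)$ uniformly integrable, so $X_s$ is a function. Whenever $X_s$ is a function, $(X_s^\eps,\eta_s^\eps)\to(X_s,\eta_s)$ in $L^1$. Fatou's lemma in \eqref{gap} then gives $\Theta(X,\eta)=0$ a.e.

Conversely, let $(X,\eta)$ be a distributional solution and assume \eqref{sym}. Young's inequality for $xy$ and for $-\theta xy$ gives $|xy|\le C(1+j(x)+j^*(y))$. Hence
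\[
|X_s^\eps\eta_s^\eps|\le CP^\eps_s\big(1+j(X_s)+j^*(\eta_s)\big).
\]
The right-hand side converges in $L^1((0,T)\times\Gamma)$. So $X^\eps\eta^\eps$ converges in that space to $X\eta=j(X)+j^*(\eta)$, and \eqref{gap} gives $\cR=0$. Theorem \ref{wp} is proved.\hfill$\blacksquare$

\section{Stochastic Stefan type problems on a moving hypersurface}

\subsection{The geometry of moving Lipschitz hypersurfaces}

Let $\Gamma_0\subset\R^{n+1}$ be a compact connected hypersurface with a finite bi-Lipschitz atlas. Let $\Gamma_t=G_t(\Gamma_0)$, and assume the following.
\begin{itemize}
\item[\bf(G)] $G_t(y)=y+\int_0^t\tilde v_s(y)ds$, where $\tilde v$ is jointly measurable and $\int_0^T\|\tilde v_s\|_{W^{1,\infty}(\Gamma_0)}ds<\infty$. Moreover $|G_t(y)-G_t(y')|\ge C^{-1}|y-y'|$ for all $t,y,y'$.
\end{itemize}
The velocity is $v_t=\tilde v_t\circ G_t^{-1}$. We pull functions back by $\tilde\phi=\phi\circ G_t$, and elements of $H^{-1}(\Gamma_t)$ by $\la\tilde u,\tilde\phi\ra=\la u,\phi\ra$. These maps are uniformly bounded isomorphisms of the $H^1$ and $H^{-1}$ spaces. The material derivative $\partial^\bullet\phi$ pulls back to $\partial_t\tilde\phi$.

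As in \cite{PWZZ}, the transport theorem leads to the following weak form of \eqref{main}, in which $\eta$ stands for $\Psi(X)$:
\begin{equation}\label{weakS}
\la X_t,\phi_t\ra=\la x_0,\phi_0\ra+\int_0^t\Big(\la X_s,\partial^\bullet\phi_s\ra+\int_{\Gamma_s}\eta_s\Delta_{\Gamma_s}\phi_s\Big)ds+\sum_k\int_0^t\la\sigma_k(s,X_s),\phi_s\ra\,dW^k_s .
\end{equation}
Subsection 3.3 shows that \eqref{weakS} pulls back to \eqref{weak}. We call $(X,\eta)$ a solution, or a distributional solution, of \eqref{main} if its pull-back is one in the sense of Definition \ref{def}. Measurability and continuity in time also refer to the pull-back.

\subsection{Main results of Section 3}

Let the maps $\sigma_k(t,\cdot):H^{-1}(\Gamma_t)\to H^{-1}(\Gamma_t)$ be progressively measurable. Suppose that for some $f\in L^1(0,T)$, in the norm of $H^{-1}(\Gamma_t)$,
\begin{equation}\label{noise}
\sum_k\|\sigma_k(t,u)-\sigma_k(t,u')\|^2\le f(t)\|u-u'\|^2,\qquad\sum_k\|\sigma_k(t,u)\|^2\le f(t)(1+\|u\|^2).
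\end{equation}

\begin{theorem}\label{surface}
Let $n\ge1$, assume (G) and \eqref{noise}, let $\Psi:\R\to\R$ be nondecreasing, and let $x_0\in H^{-1}(\Gamma_0)$.

(i) Problem \eqref{main} has a solution on an extension of the stochastic basis. Every solution is continuous in $H^{-1}$ and satisfies \eqref{apriori}.

(ii) If (U1) or (U2) holds, a solution exists on the given basis and $X$ is pathwise unique. This covers every $\Psi$ when the noise has mean zero or is additive. It covers every $\sigma$ for the Stefan problem and for $\Psi(r)=|r|^{p-2}r$ with $p\ge2$.

(iii) If the graph $\Psi$ is onto, every solution is a distributional solution. Under \eqref{sym}, every distributional solution is a solution.
\end{theorem}

The \emph{smooth setting} of \cite{PWZZ} is the following special case. The $\Gamma_t$ are $C^3$, the $G_t$ are $C^2$ diffeomorphisms, and $G\in C^1([0,T];C^2(\Gamma_0))$. The datum $x_0$ lies in the mean-zero space $\dot H^{-1}(\Gamma_0)$, and the $\sigma_k(t,\cdot)$ act on $\dot H^{-1}(\Gamma_t)$ and satisfy \eqref{noise} there.

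\begin{corollary}\label{allp}
In the smooth setting, let $\Psi$ be continuous and nondecreasing and satisfy \eqref{power}, for any $p>1$ and any $n\ge1$. Then there is a unique adapted process $X$, continuous in $\dot H^{-1}$, such that
\[
\E\Big[\sup_t\|X_t\|^2_{\dot H^{-1}(\Gamma_t)}+\int_0^T\|X_t\|^p_{L^p(\Gamma_t)}dt\Big]<\infty
\]
and \eqref{weakS} holds with $\eta=\Psi(X)$ whenever $\tilde\phi\in C^2([0,T]\times\Gamma_0)$.
\end{corollary}

This is the notion of solution in \cite[Definition 3.5]{PWZZ}. Theorem \ref{surface} is proved in Subsection 3.3 and Corollary \ref{allp} in Subsection 3.4.

\subsection{Verification of (C1) and (C2)}

Take $\Gamma=\Gamma_0$. In a chart, the pulled-back metric is $(g_t)_{ik}=\partial_iG_t\cdot\partial_kG_t$. By (G) it is bounded and uniformly elliptic. It is absolutely continuous in $t$, with
\begin{equation}\label{gdot}
(\dot g_t)_{ik}=\partial_i\tilde v_t\cdot\partial_kG_t+\partial_iG_t\cdot\partial_k\tilde v_t,\qquad|\dot g_t|\le C\|\tilde v_t\|_{W^{1,\infty}} .
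\end{equation}
Hence $J_t=(\det g_t/\det g_0)^{1/2}$ and $K_t=J_tg_t^{-1}g_0$ satisfy (C1) and (C2).

By the change of variables formula, $\nu_t$ is the pull-back of the surface measure of $\Gamma_t$, and $\cE_t$ is the pull-back of its Dirichlet integral. So $\Delta_{\Gamma_t}$ pulls back to $\Delta_t$, and \eqref{weakS} becomes \eqref{weak}. Condition \eqref{noise} gives (H2), with $f$ multiplied by a constant, and masses are unchanged by the pull-back. Theorem \ref{surface} now follows from Theorem \ref{wp}.\hfill$\blacksquare$

\subsection{Equivalence of solutions}

We prove Corollary \ref{allp}. By \eqref{power}, $\Psi$ is onto and $C^{-1}|r|^p-C\le j(r)\le C(1+|r|^p)$. In particular \eqref{sym} holds. Extend the noise by $\sigma_k(t,u)=\sigma_k(t,u^\circ)$. Then (U1) holds, and the solution given by Theorem \ref{surface} has mass zero. It is a distributional solution with $\cD_t\ge\int j(X_t)d\nu_t$, so \eqref{apriori} gives the moment bound. Since $C^2([0,T]\times\Gamma_0)\subset\cT$, existence follows.

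Conversely, let $X$ be as in the corollary. Then $\eta=\Psi(X)$ has paths in $L^{p/(p-1)}((0,T)\times\Gamma_0)$, and \eqref{finite} holds. We must extend \eqref{weak} to $\phi\in\cT$. In charts the coefficients $\sqrt{\det g_t}\,g_t^{-1}$ are bounded in $C^1$. Interior elliptic regularity \cite[Theorems 8.8, 8.17, 9.11 and Lemma 9.16]{GT} gives
\[
\|\phi_t\|_{W^{2,p}}\le C\big(\|\Delta_t\phi_t\|_{L^\infty}+\|\phi_t\|_V\big).
\]
A partition of unity and mollification in space and time then produce $C^2$ functions that converge to $\phi$ in $W^{1,1}(0,T;V)\cap L^p(0,T;W^{2,p})$. Every term of \eqref{weak} passes to this limit. So $X$ is a distributional solution. By Theorem \ref{surface}(iii) it is a solution, and it is unique by Theorem \ref{surface}(ii).\hfill$\blacksquare$

\subsection{The stochastic transport formula}

Suppose that $\Psi$ is onto and that a solution $X$ has mass zero. Then $\cD_s=\int_{\Gamma_s}X_s\eta_s$. Put $w_s=(-\Delta_{\Gamma_s})^{-1}X_s$. Differentiating $\sqrt{\det g_s}\,g_s^{-1}$ by means of \eqref{gdot} identifies $\Phi_s(X_s)$, and \eqref{energy} becomes
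\begin{align*}
\|X_t\|^2_{\dot H^{-1}(\Gamma_t)}={}&\|x_0\|^2_{\dot H^{-1}(\Gamma_0)}-2\int_0^t\!\!\int_{\Gamma_s}X_s\eta_s\,ds+\sum_k\int_0^t\|\sigma_k(s,X_s)\|^2_{\dot H^{-1}(\Gamma_s)}ds\\
&-\int_0^t\!\!\int_{\Gamma_s}\Big((\nabla_{\Gamma_s}\cdot v)|\nabla_{\Gamma_s}w_s|^2-2\nabla_{\Gamma_s}w_s\cdot(\nabla_{\Gamma_s}v)\nabla_{\Gamma_s}w_s\Big)ds\\
&+2\sum_k\int_0^t\big(X_s,\sigma_k(s,X_s)\big)_{\dot H^{-1}(\Gamma_s)}dW_s^k .
\end{align*}
This extends Theorem 3.8 of \cite{PWZZ} to the present assumptions.

\section{Two counterexamples}

In this section the surface does not move. Thus $\Phi=0$, and we drop the time index from norms and operators.

\subsection{The energy identity cannot be omitted}

Let $\Gamma=S^1$ with angle $\theta$, and let $Q=[0,T]\times S^1$. For $a,b>0$ put $\Psi(r)=r^a$ if $r\ge0$ and $\Psi(r)=-|r|^b$ if $r<0$. Take $\sigma=0$ and $x_0=0$. If $a=b$, then $X=0$ is the only distributional solution, by Theorem \ref{wp}.

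\begin{theorem}\label{cx1}
Let $a\ne b$. For every $w\in C^\infty(Q)$ with $w(0,\cdot)=0$ and every $\eps>0$, there is a distributional solution with $X\in C([0,T];H)$, $X\Psi(X)\in L^1(Q)$ and $\sup_t|X_t-w_{\theta\theta}(t)|\le\eps$. In particular there are infinitely many distributional solutions.
\end{theorem}

The proof is a convex integration argument as in \cite{MS}. It uses staircase laminates, which are due to Faraco \cite{F} and were applied to a monotone elliptic equation in \cite{CT}.

\medskip
\begin{proof}
Replacing $X$ by $-X$, we may assume $a<b$. Fix $\gamma\in(a,b)$ and put $q=\max(1+a,\gamma+\gamma/b)$. Then $\max(1,\gamma)<q<1+\gamma$. Let
\[
U=\{(x,y):y<\Psi(x)\},\qquad F(x,y)=j(x)+j^*(y).
\]
For $z=(x,y)\in\overline U$ define
\[
x^*=\Psi^{-1}(y),\quad R=2(1+x_++y_-^{1/\gamma}),\quad\lambda=\frac{x-x^*}{R-x^*},\quad D(z)=\big(j(x^*)-j(x)\big)_++\lambda R^q .
\]
The function $D$ is continuous on $\overline U$ and vanishes exactly on the graph of $\Psi$. By a \emph{laminate} with barycentre $z$ we mean a measure obtained from $\delta_z$ by finitely many splittings. Each splitting replaces an atom by two atoms on a horizontal or vertical segment, with the same total weight and barycentre.

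\emph{Step 1: a staircase.} Split $z\in U$ horizontally into $(x^*,y)$ and $(R,y)$; the second point has weight $\lambda$. Split $(R,y)$ vertically into $(R,R^a)$ and $z_1=(R,-R^\gamma)$; the point $z_1$ has relative weight $\mu=(R^a-y)/(R^a+R^\gamma)$. Both segments lie in $\overline U$, and $z_1$ is the only atom off the graph. We have $|x^*|\le R$, and $F\le2R^q$ at the two atoms with abscissa $R$. The resulting measure $\varrho$ therefore satisfies
\begin{equation}\label{onestep}
\int F\,d\varrho\le F(z)+CD(z),\qquad\int|z'-z|\,d\varrho(z')\le CD(z).
\end{equation}

Repeat this operation on $z_1$, and so on. We obtain points $z_i=(R_i,-R_i^\gamma)$ with weights $p_i$, where $R_1=R$, $R_{i+1}=2+4R_i$ and $p_1\le\lambda$. Also $D(z_i)\le CR_i^q$, and
\[
\frac{p_{i+1}}{p_i}=\frac{R_i+R_i^{\gamma/b}}{R_{i+1}+R_i^{\gamma/b}}\cdot\frac{R_{i+1}^a+R_i^\gamma}{R_{i+1}^a+R_{i+1}^\gamma}\longrightarrow4^{-1-\gamma}\quad\text{as }R_i\to\infty .
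\]
Since $q<1+\gamma$ and $R_i\ge2\cdot4^{i-1}$, it follows that $\sum_ip_iD(z_i)\le Cp_1R_1^q\le CD(z)$, uniformly in $z$. So \eqref{onestep} still holds after any number $k$ of steps, with a constant independent of $k$. At the same time $\int D\,d\varrho=p_kD(z_k)\to0$.

For fixed $k$, the atoms and weights depend continuously on $z$. Apply the construction to $z+(0,\delta)$ with $\delta$ small, and translate the result by $(0,-\delta)$. For each $\eps>0$ we get a laminate with barycentre $z$, whose segments lie in the open set $U$, and for which
\begin{equation}\label{lam}
\int D\,d\varrho<\eps,\qquad\int F\,d\varrho<F(z)+CD(z)+\eps,\qquad\int|z'-z|\,d\varrho<CD(z)+\eps .
\end{equation}

\emph{Step 2: realizing a laminate.} Write $z[\psi]=(\psi_{\theta\theta},\psi_t)$. Fix a laminate with barycentre $z$, a rectangle $Q'\subset Q$ and $\delta>0$. We claim that there is a smooth $\psi$, compactly supported in the interior of $Q'$, with the following properties. First, $|\psi_\theta|\le\delta$. Second, $z+z[\psi]$ stays within $\delta$ of the segments of the laminate. Third, it equals each atom on a finite union of rectangles whose relative measure is at least the weight of that atom minus $\delta$.

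For one horizontal splitting take $\psi=\chi\,l^{-2}h(l\theta)$, and for one vertical splitting take $\psi=\chi\,l^{-1}h(lt)$. Here $0\le\chi\le1$ is a cutoff equal to $1$ on a slightly smaller rectangle, and $h$ is smooth and periodic. The derivative $h''$, respectively $h'$, lies between the two required increments and equals them on intervals of almost the required proportions. All terms containing derivatives of $\chi$ are $O(1/l)$, and so is $\psi_\theta$. Take $l$ large, and repeat the construction inside the rectangles on which $z[\psi]$ is constant. This proves the claim.

Now let $w$ be smooth with $z[w]\in U$ on $Q$. The inequalities \eqref{lam} are strict and $U$ is open. So a laminate chosen at one point of $Q$ also serves, after translation, at all nearby points. By compactness we can divide $Q$ into small rectangles and apply the claim on each. For every $\eps>0$ this gives a smooth $\psi$ vanishing at $t=0$, with $|\psi_\theta|\le\eps$ and $z[w+\psi]\in U$, such that
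\begin{gather*}
\int_QD(z[w+\psi])\le\eps,\qquad\int_Q|z[\psi]|\le C\int_QD(z[w])+\eps,\\
\int_QF(z[w+\psi])\le\int_Q(F+CD)(z[w])+\eps .
\end{gather*}

\emph{Step 3: iteration.} Start from $w^0=w-Ct$, with $C$ so large that $z[w^0]\in U$. Apply Step 2 repeatedly, with errors $2^{-k}\eps/3$ for $k\ge1$, to obtain $w^k$. The smooth pairs $(X^k,\eta^k)=z[w^k]$ satisfy $\partial_tX^k=\eta^k_{\theta\theta}$ and $X^k_0=0$. They converge in $L^1(Q)$ to a pair $(X,\eta)$. Since $|\psi_{\theta\theta}|_H\le\sqrt{2\pi}\sup|\psi_\theta|$, we also have $X^k\to X$ in $C([0,T];H)$, and $X$ is within $\eps$ of $w_{\theta\theta}$. So \eqref{weak} holds. Fatou's lemma gives $D(X,\eta)=0$ a.e.\ and $\int_QF(X,\eta)<\infty$. That is, $\eta=\Psi(X)$ and $X\Psi(X)\in L^1(Q)$.
\end{proof}

\subsection{Conditions (U1) and (U2) cannot both be omitted}

\begin{theorem}\label{cx2}
Let $\Gamma=S^2$, $T=1$, $\Psi=\sgn$ and $x_0=0$. There is a deterministic noise coefficient, bounded and Lipschitz in $H$ uniformly in $t$, for which \eqref{spde} has two solutions with different laws on one stochastic basis.
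\end{theorem}

The idea is that a little mass placed on the equator is carried by the drift to tiny circles around the poles. There its $H^{-1}$ norm is much larger. The noise feeds this amplified signal back into the mass, on a sequence of time scales that accumulate at zero.

\medskip
\begin{proof}
Use the conformal coordinate $s=\operatorname{artanh}x_3\in\R$. Let $\rho_s\in H$ be the uniform probability measure on the circle at height $s$. For $L\ge1$ put
\[
d_L=\rho_L-\rho_{-L},\quad e_L=\rho_L+\rho_{-L}-2\rho_0,\quad\chi_L=\max(-L,\min(s,L)),\quad\phi_L=|\chi_L| .
\]
If $\phi$ depends only on $s$, conformal invariance gives $\cE(\phi,\psi)=2\pi\int\phi'(s)\,\partial_s\la\rho_s,\psi\ra\,ds$. Hence
\[
A\chi_L=2\pi d_L,\qquad A\phi_L=2\pi e_L,\qquad|d_L|^2=L/\pi,\qquad\|\phi_L\|_V\le C\sqrt L .
\]
For $k\ge1$ let
\[
L_k=2^{k^2},\quad\alpha_k=k^3/L_k,\quad t_k=2^{-k},\quad t_k'=2^{-k}+4^{-k},\quad I_k=(t_k,t_k'],
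\]
and let $t_0=1$. The noise has two components. They vanish outside $\bigcup_kI_k$, and for $t\in I_k$ they are
\[
\sigma_1(t)=\alpha_kd_{L_k},\qquad\sigma_2(t,u)=\min\big(\alpha_k,\ L_{k+1}^{-1/2}|\la u,\phi_{L_{k+1}}\ra|\big)\rho_0 .
\]
This coefficient is bounded and Lipschitz, uniformly in $t$.

\emph{The first solution.} Solve \eqref{spde} with the additive noise $(\sigma_1,0)$. By Theorem \ref{wp}(ii) the solution is unique. Since $\Psi$ is odd and $d_L$ is odd under $s\mapsto-s$, the solution is also odd under $s\mapsto-s$. Thus $\sigma_2$ vanishes along it. It solves \eqref{spde} with the noise $\sigma$, and its mass is zero.

\emph{The second solution.} Let $\hat\sigma$ be the additive noise equal to $(\alpha_kd_{L_k},\alpha_k\rho_0)$ on $I_k$ and zero elsewhere. Let $(X,\eta)$ be the corresponding solution; note that $|\eta|\le1$. We claim that almost surely, for all large $k$,
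\begin{equation}\label{signal}
|\la X_t,\phi_{L_k}\ra|\ge2^{-k}\qquad\text{for all }t\in I_{k-1}.
\end{equation}

Assume this for the moment. Put $h_k=2^{-k}L_k^{-1/2}$. Then $h_k\ge\alpha_{k-1}$ for large $k$, so the stopping time
\[
\tau=\inf\{t:\sigma(t,X_t)\ne\hat\sigma(t)\}\wedge1
\]
is almost surely positive. The random coefficient $1_{t<\tau}\hat\sigma+1_{t\ge\tau}\sigma$ satisfies (H2). By Theorem \ref{wp}(i), it has a solution $X'$ on an extension. The masses of $X'$ and $X$ agree up to $\tau$, so $X'=X$ on $[0,\tau]$ by Lemma \ref{level}(i). Hence $X'$ solves \eqref{spde} with the noise $\sigma$. Its mass has positive quadratic variation almost surely, so its law differs from that of the first solution.

It remains to prove \eqref{signal}. Write $L=L_k$. All $o(\cdot)$ bounds below hold almost surely as $k\to\infty$. We apply Theorem \ref{ito} and Lemmas \ref{defect} and \ref{stability} on subintervals of $[0,1]$, where their proofs are unchanged.

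\emph{Up to time $t_k$.} By \eqref{Pi}, \eqref{energy} and $\cD\ge0$,
\[
\E|X_{t_k}|^2\le C\sum_{l>k}l^6h_l^2,\qquad\E\la X_{t_k},1\ra^2=\sum_{l>k}l^64^{-l}L_l^{-2}.
\]
After division by $h_k^2$ and by $4^{-k}L_k^{-2}$ respectively, these bounds are summable in $k$. Hence
\begin{equation}\label{before}
|X_{t_k}|=o(h_k),\qquad\la X_{t_k},1\ra=o(2^{-k}/L).
\end{equation}

\emph{On $I_k$.} Put $N_t=\int_{t_k}^t\hat\sigma\,dW$. Then $N_{t_k'}=ad_L+b\rho_0$, where $a$ and $b$ are centred Gaussian variables with standard deviation $k^32^{-k}/L$. By the Borel--Cantelli lemma, for all large $k$,
\begin{equation}\label{good}
\min(|a|,|b|)>4\pi2^{-k}/L,\qquad\sup_{t\in I_k}\|N_t\|_{TV}\le k^42^{-k}/L ,
\end{equation}
where $\|\cdot\|_{TV}$ is the total variation norm. Apply Theorem \ref{ito} to $(X-N,\eta,0)$ on $I_k$. The integral of $(X^\circ)^\eps\eta^\eps$ converges to $\int_{I_k}\cD\ge0$, while $|\int(N^\circ)^\eps\eta^\eps d\nu|\le2\|N\|_{TV}$. Therefore
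\begin{equation}\label{burst}
|X_{t_k'}-N_{t_k'}|^2\le|X_{t_k}|^2+4k^48^{-k}/L=o(h_k^2).
\end{equation}

\emph{On $[t_k',t_{k-1}]$.} There is no noise on this interval, whose length is $\delta_k=2^{-k}-4^{-k}$. On the $\mathcal F_{t_k'}$-measurable event \eqref{good}, put
\[
\bar\eta=\frac{\sgn(a)\chi_L+\sgn(b)(L-\phi_L)}L,\qquad\bar X_t=ad_L+b\rho_0-(t-t_k')A\bar\eta .
\]
Off that event set both equal to zero. We have $|\bar\eta|\le1$ and $A\bar\eta=\frac{2\pi}L\big(\sgn(a)d_L-\sgn(b)e_L\big)$.

The coefficients of $\rho_L$, $\rho_{-L}$ and $\rho_0$ in $\bar X_t$ change by at most $4\pi\delta_k/L$. So they keep their signs $\sgn a$, $-\sgn a$ and $\sgn b$. These signs are the values of $\bar\eta$ on the three circles. Hence
\[
\cJ(\bar X_t)\le\|\bar X_t\|_{TV}=\la\bar X_t,\bar\eta\ra,\qquad j^*(\bar\eta)=0 .
\]
By \eqref{pair}, $\Pi$ has derivative $\la\bar X_t^\circ,\bar\eta\ra$ for the triple $(\bar X,\bar\eta,0)$. Its defect $\cR$, at the level of its own mean, is therefore nonpositive. By Lemma \ref{defect} the triple is exact.

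The masses of $X$ and $\bar X$ differ by $\la X_{t_k},1\ra$. Lemma \ref{stability}, \eqref{before} and \eqref{burst} give
\[
|X_{t_{k-1}}-\bar X_{t_{k-1}}|^2\le o(h_k^2)+4\delta_k|\la X_{t_k},1\ra|=o(h_k^2).
\]
Since $\la\bar X_{t_{k-1}},\phi_L\ra=4\pi\delta_k\sgn b$ and $\|\phi_L\|_V\le C\sqrt L$, we obtain
\[
|\la X_{t_{k-1}},\phi_L\ra|=(4\pi+o(1))2^{-k}.
\]

\emph{On $I_{k-1}$.} Test \eqref{weak} with $P^\eps\phi_L$ and let $\eps\to0$. The noise contributes nothing in the limit, because $\la d_{L_{k-1}},\phi_L\ra=\la\rho_0,\phi_L\ra=0$. Moreover $\|\Delta P^\eps\phi_L\|_{L^1}\le2\pi\|e_L\|_{TV}=8\pi$. So $\la X_t,\phi_L\ra$ changes by at most $8\pi4^{1-k}$ on $I_{k-1}$. This proves \eqref{signal} and the theorem.
\end{proof}

\end{document}
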